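# Separation of variables for simply-laced rational spin chains, via Baxter Q-operators and the qKZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We separate variables in twisted rational spin chains with $\mathfrak{so}(2r)$, $\mathfrak e_6$ and $\mathfrak e_7$ symmetry, by a construction that treats them on the same footing as $\mathfrak{sl}(n)$. An explicit basis is obtained by removing the sites one at a time with Baxter Q-operators. Its elements are polynomial solutions of the quantum Knizhnik–Zamolodchikov equation with step $\hbar$, and its determinant factorises over pairs of sites. We prove that in this basis the wave function of every Bethe state is a product of Q-functions evaluated at the inhomogeneities. The result holds for every regular twist, all non-resonant inhomogeneities, and any multiple of a minuscule weight at each site.

## 1 Motivation & results

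Sklyanin's separation of variables (SoV) [1] asks for a basis in which all eigenstates of an integrable model have factorised wave functions. For $\mathfrak{gl}(n)$ spin chains such bases were found in [2, 3, 4], and Ryan and Volin [5] constructed one for every compact representation, with wave functions built from Baxter Q-functions. Scalar products [6] and the fundamental $\mathfrak{gl}(m|n)$ chain [7] have also been treated; see [8] for a review.

The construction of [5] uses the companion twist, the $\mathbf B$-operator and Gelfand–Tsetlin patterns, all in forms specific to type $A$. For other Lie algebras much is known about Q-operators and Q-systems [9, 10, 11, 12]. To our knowledge, however, no basis was known that factorises the eigenstates into these Q-functions. The argument of [3] adapts to minuscule sites of any type, but it gives powers of transfer-matrix eigenvalues, and only for generic parameters.

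This paper constructs such a basis for every simply-laced algebra that has a minuscule representation:
$$\mathfrak g=\mathfrak{sl}(n),\quad \mathfrak{so}(2r),\quad \mathfrak e_6,\quad \mathfrak e_7 .$$
The minuscule representations are the exterior powers of $\mathbb C^n$, the vector and the two spinors, the $\mathbf{27}$ and $\overline{\mathbf{27}}$, and the $\mathbf{56}$. Each of their weights $\nu$ labels a polynomial Q-operator $\mathbb Q_\nu(u)$, whose eigenvalues we denote by $q_\nu(u)$.

Take first a chain $V_1\otimes\dots\otimes V_L$ of minuscule representations, with inhomogeneities $\theta_\alpha$ and diagonal twist $z$. Let $\mathbb Q^{[\alpha]}_\nu$ be the Q-operators of the subchain $V_\alpha\otimes\dots\otimes V_L$. For a sequence $\mathsf x=(\nu_1,\dots,\nu_L)$, with $\nu_\alpha$ a weight of $V_\alpha$, set $|\mathsf x|=\sum_\alpha\nu_\alpha$ and
$$\langle\mathsf x|=\pm\,\langle\nu_L|_L\,\mathbb Q^{[L]}_{\nu_L}(\theta_L)\cdots\langle\nu_2|_2\,\mathbb Q^{[2]}_{\nu_2}(\theta_2)\,\langle\nu_1|_1\,\mathbb Q^{[1]}_{\nu_1}(\theta_1), \tag{1.1}$$
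with the sign given in (3.4). We prove that these covectors form a basis, and that every Bethe state of weight $\mu$, suitably normalised, satisfies
$$\boxed{\ \langle\mathsf x|\Psi\rangle=\delta_{|\mathsf x|,\mu}\prod_{\alpha=1}^L q_{\nu_\alpha}(\theta_\alpha)\ } \tag{1.2}$$
Although (1.1) involves $L$ different chains, all Q-functions in (1.2) belong to the full chain. Thus one linear map turns every Bethe state into a weight component of the pure tensor $\bigotimes_\alpha\sum_\nu q_\nu(\theta_\alpha)|\nu\rangle$.

Higher representations are obtained by fusing several minuscule *constituents* into one site. We call a fused site *compact* if it is irreducible under $\mathfrak g$. This covers every irreducible representation of $\mathfrak{sl}(n)$. For each of our algebras it covers the Kirillov–Reshetikhin (KR) modules $V_{k\omega}$ with $\omega$ minuscule, for instance all symmetric traceless tensors of $\mathfrak{so}(2r)$.

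**Theorem.** *Consider a non-resonant chain of compact sites with a regular twist, and define $\langle\mathsf x|$ by (1.1) on the chain of its constituents.*

1. *The $\langle\mathsf x|$ descend to the fused chain. For each site $s$ there is a set $\mathcal P_s$ of sequences of weights, depending only on the representation at that site, such that the $\langle\mathsf x|$ with $\mathsf x\in\prod_s\mathcal P_s$ form a basis. For a minuscule site $\mathcal P_s$ is the set of all its weights.*
2. *Let every site $s$ be a KR module $V_{k_s\omega_s}$, with inhomogeneity $\vartheta_s$. Then every Bethe state of weight $\mu$ can be normalised so that*
$$\langle\mathsf x|\Psi\rangle=\delta_{|\mathsf x|,\mu}\prod_s\prod_{j=1}^{k_s}z^{(k_s-j)\nu_{sj}}\,q_{\nu_{sj}}(\vartheta_s). \tag{1.3}$$
3. *For arbitrary compact sites, (1.2) holds for generic twist and inhomogeneities, the product being taken over all constituents.*

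The proof rests on two facts. First, the covectors (1.1) solve the quantum Knizhnik–Zamolodchikov (qKZ) equation [13] with step $\hbar$. This gives their determinant and shows that the order of the sites is immaterial. Second, a root can be added to the first label $\nu_1$ by acting with a *global* generator of $\mathfrak g$. Since any site can be put first, roots can be moved between sites, and this forces (1.2).

Several ingredients come from earlier work. Oscillator Lax operators are due to [14] in type $A$ and [9] in type $D$, and their uniform form for minuscule weights is from [12]. Building an SoV basis from layers of degenerate Q-operators goes back, in rank one, to [15]. Solving qKZ by traces of intertwiners is a standard device [16]. For $\mathfrak{gl}(n)$, a link between KZ-type equations at this special step and the Baxter equation was observed in [17]; see also [18]. Formula (1.2) was suggested by the level-one coset construction [19] and by Belkale's bases of invariants [20], neither of which is used below.

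**Assumptions.** We set $\hbar=1$. The twist $z$ lies in the maximal torus of the simply connected group and acts on weight $\mu$ by $z^\mu$. It is *regular* if $z^\gamma\ne1$ for all roots $\gamma$. A chain is *non-resonant* if $R_{\alpha\beta}(\theta_\alpha-\theta_\beta+j)$ is regular and invertible for all $j\in\mathbb Z$ and all constituents $\alpha,\beta$ of different sites. It suffices that $\theta_\alpha-\theta_\beta\notin\frac12\mathbb Z$. We use no statement about Bethe equations or their completeness. Unlike the basis of [5], ours depends on the twist, and we do not claim that it diagonalises a $\mathbf B$-operator.

**Structure of the paper.** Section 2 introduces the chain and its Q-operators. Section 3 constructs the basis for minuscule sites, and Section 4 proves factorisation. Section 5 treats fused sites. The appendices contain the longer computations.

## 2 Simply-laced spin chain

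### 2.1 Minuscule representations

We normalise $(\gamma,\gamma)=2$ for roots and identify the Cartan subalgebra with its dual. Root vectors satisfy $[e_\gamma,e_{-\gamma}]=\gamma$, and we write $f_\gamma=e_{-\gamma}$.

A non-zero weight $\nu$ is minuscule if $(\nu,\gamma)\in\{0,\pm1\}$ for all roots. Let $\omega_\nu$ be the dominant weight in its Weyl orbit. The representation with highest weight $\omega_\nu$ has a basis labelled by this orbit.

We fix signs as in [21]. Let $\varepsilon$ be a bimultiplicative $\pm1$-valued function on the root lattice with $\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2}$, and put $\chi(\beta,\nu)=\varepsilon(\beta,\omega_\nu-\nu)(-1)^{(\beta,\omega_\nu)}$. Then
$$e_\gamma|\nu\rangle=\operatorname{sgn}(\gamma)\,\chi(\gamma,\nu)\,|\nu+\gamma\rangle\quad\text{if }(\gamma,\nu)=-1, \tag{2.1}$$
and $e_\gamma|\nu\rangle=0$ otherwise.

For minuscule $\nu$ let $\Phi_\nu=\{\gamma:(\gamma,\nu)=1\}$. The $e_\gamma$ with $\gamma\in\Phi_\nu$ commute with each other, and so do the $f_\gamma$. In a module of highest weight $\lambda$, the *depth* of a weight $\mu$ relative to $\nu$ is the non-negative integer $(\omega_\nu,\lambda)-(\nu,\mu)$. Each $f_\gamma$ with $\gamma\in\Phi_\nu$ raises it by one. We shall use a standard fact:

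**(D)** In an irreducible $\mathfrak g$-module, a vector killed by all $e_\gamma$, $\gamma\in\Phi_\nu$, has depth zero.

For two minuscule weights the depth is $p(\nu,\nu')=(\omega_\nu,\omega_{\nu'})-(\nu,\nu')$. The sign $\sigma(\nu,\nu')=\chi(\omega_\nu-\nu,\nu')$ satisfies
$$\sigma(\nu,\nu')\,\sigma(\nu',\nu)=(-1)^{p(\nu,\nu')}, \tag{2.2}$$
because $\varepsilon(\beta,\beta')\varepsilon(\beta',\beta)=(-1)^{(\beta,\beta')}$.

The operator $N=\sum_{\gamma\in\Phi_\nu}f_\gamma e_\gamma$ multiplies $|\nu'\rangle$ by the number of $\gamma\in\Phi_\nu$ with $(\gamma,\nu')=-1$. For given orbits this number $n_p$ depends only on $p=p(\nu,\nu')$:

| $\mathfrak g$ | orbits | $n_p$ for $p=0,1,\dots$ |
|---|---|---|
| $\mathfrak{sl}(n)$ | $\Lambda^k,\Lambda^l$ with $k\ge l$ | $p(p+k-l)$ |
| $\mathfrak{so}(2r)$ | vector, vector | $0,\ 1,\ 2r-2$ |
| | vector, spinor | $0,\ r-1$ |
| | spinors of equal chirality | $p(2p-1)$ |
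| | spinors of opposite chirality | $p(2p+1)$ |
| $\mathfrak e_6$ | equal | $0,\ 1,\ 8$ |
| | conjugate | $0,\ 5,\ 16$ |
| $\mathfrak e_7$ | $\mathbf{56},\mathbf{56}$ | $0,\ 1,\ 10,\ 27$ |

### 2.2 R-matrices and fusion

We recall the facts we need about the Yangian [22, 23]. A minuscule representation becomes a Yangian module $V(\theta)$ when the generator $J(y)$ acts as $\theta y$, for $y\in\mathfrak g$. Let $C$ be the Casimir tensor. On $V_1\otimes V_2$, with highest weights $\omega_1,\omega_2$, there is a rational $\mathfrak g$-invariant R-matrix which equals $1$ on the component of highest weight $\omega_1+\omega_2$ and satisfies
$$R(u)\big(u\,y_1+\tfrac12[y_1,C]\big)=\big(u\,y_1-\tfrac12[y_1,C]\big)R(u),\qquad y\in\mathfrak g, \tag{2.3}$$
$$R(u)=1+\frac{C-(\omega_1,\omega_2)}{u}+O(u^{-2}). \tag{2.4}$$
It obeys the Yang–Baxter equation and $R_{12}(u)R_{21}(-u)=1$. Its poles lie in $\frac12\mathbb Z_{<0}$, and $R(0)$ is the permutation when $V_1=V_2$. We abbreviate $R_{\alpha\beta}=R_{\alpha\beta}(\theta_\alpha-\theta_\beta)$.

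A *site* is a list $V_1(\theta_1),\dots,V_k(\theta_k)$ with fixed real differences $\theta_j-\theta_{j+1}\ge0$ and a free overall shift $\vartheta$. The product $\mathcal R$ of the $R_{ij}$, $i<j$, that reverses the list is regular. The quotient
$$W=(V_1\otimes\dots\otimes V_k)/\ker\mathcal R$$
is the irreducible Yangian module whose Drinfeld polynomials have, up to a common shift, the roots $\theta_j$ at the nodes $\omega_j$ [24]. The site is compact if $W$ is irreducible under $\mathfrak g$.

The KR module $V_{k\omega}$ arises from $k$ equal constituents with $\theta_j=\vartheta+k-j$. The $\mathfrak{sl}(n)$ representation with column heights $h_1\ge h_2\ge\dots$ arises from $V_j=\Lambda^{h_j}\mathbb C^n$ and $\theta_j=\vartheta-j+h_j/2$.

Until Section 5 we work on $\mathcal H=V_1\otimes\dots\otimes V_L$ with minuscule $V_\alpha$, and write $\lambda=\sum_\alpha\omega_\alpha$. When the chain is reordered, each tensor factor keeps its label, and the order is shown by a superscript.

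### 2.3 Q-operators

Fix a minuscule weight $\nu$. On $V(\theta)$ define diagonal operators $t$ and $D(u)$ by their values at depth $p$:
$$t_{(p)}=p\,\theta-\tfrac12(n_p-p),\qquad D_{(p)}(u)=\prod_{j=1}^p\big(u-t_{(j)}+t_{(j-1)}\big).$$
Take oscillators with $[a_\gamma,\bar a_\delta]=\delta_{\gamma\delta}$, for $\gamma,\delta\in\Phi_\nu$. The Lax operator is
$$\mathcal L(u)=e^{\bar a\cdot f}\,D(u)\,e^{a\cdot e},\qquad a\cdot e=\sum_{\gamma\in\Phi_\nu}a_\gamma e_\gamma,\qquad \bar a\cdot f=\sum_{\gamma\in\Phi_\nu}\bar a_\gamma f_\gamma .$$
It is a polynomial in $u-\theta$. If $\nu$ is a weight of $V$, then $n_1=1$ and $D(\theta)=|\nu\rangle\langle\nu|$. In that case, with $\langle F|=\langle\nu|e^{a\cdot e}$,
$$\langle\nu|\mathcal L(u)=\langle F|\quad\text{for all }u,\qquad \mathcal L(\theta)=e^{\bar a\cdot f}|\nu\rangle\langle F| . \tag{2.5}$$

Two identities are proved in Appendix A:
$$R_{12}\,\mathcal L_1(u)\mathcal L_2(u)=\mathcal L_2(u)\mathcal L_1(u)\,R_{12}, \tag{2.6}$$
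$$\langle F|_1\,\mathcal L_2(u)=\mathcal L_2(u+1)\,\langle F|_1\,R_{12}(u-\theta_2). \tag{2.7}$$
In the second, $\nu$ is a weight of $V_1$.

Normal ordering gives
$$\mathcal L_1\mathcal L_2=e^{\bar a\cdot(f_1+f_2)}\,D_1e^{r}D_2\,e^{a\cdot(e_1+e_2)},\qquad r=\sum_{\gamma\in\Phi_\nu}e_\gamma\otimes f_\gamma . \tag{2.8}$$
By iteration, the monodromy has the form
$$\mathcal M(u)=\mathcal L_1(u)\cdots\mathcal L_L(u)=e^{\bar a\cdot f}D_{\mathcal H}(u)\,e^{a\cdot e}. \tag{2.9}$$
Here $e_\gamma,f_\gamma$ are the global generators, and $D_{\mathcal H}$ preserves weights and contains no oscillators.

Let $\operatorname{tr}$ be the Fock-space trace weighted by $\prod_\gamma (z^{-\gamma})^{\bar a_\gamma a_\gamma}$, normalised by $\operatorname{tr}1=1$ and continued rationally in $z$. In multi-index notation,
$$\operatorname{tr}(\bar a^m a^n)=\delta_{mn}\,n!\,c^n,\qquad c_\gamma=\frac1{z^\gamma-1}.$$
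It satisfies $\operatorname{tr}(Ya_\gamma)=z^{-\gamma}\operatorname{tr}(a_\gamma Y)$ and $\operatorname{tr}(Y\bar a_\gamma)=z^{\gamma}\operatorname{tr}(\bar a_\gamma Y)$. Write $z_\alpha$ for the twist acting on $V_\alpha$. If $Y$ does not act on $V_1$, it follows that
$$\operatorname{tr}(Y\mathcal L_1)=z_1^{-1}\operatorname{tr}(\mathcal L_1Y)\,z_1,\qquad \operatorname{tr}\big(Y\langle F|_1\big)=z^{-\nu}\operatorname{tr}\big(\langle F|_1Y\big)\,z_1 . \tag{2.10}$$

The Q-operator is the finite sum
$$\mathbb Q_\nu(u)=\operatorname{tr}\mathcal M(u)=\sum_n\frac{c^n}{n!}\,f^nD_{\mathcal H}(u)\,e^n \tag{2.11}$$
(compare [25] in rank one). It preserves weights, is polynomial in $u$ and the $\theta_\alpha$, and is regular at every regular twist.

Each power of $r$ in (2.8), and each $e_\gamma$ in (2.11), lowers the total degree in the variables $u-\theta_\alpha$. Hence on the weight space $\mathcal H_\mu$
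$$\mathbb Q_\nu(u)=\prod_\alpha(u-\theta_\alpha)^{p_\alpha}+\text{terms of lower total degree}, \tag{2.12}$$
where $p_\alpha$ is the depth operator on $V_\alpha$. The same holds for $D_{\mathcal H}$. In particular, $\mathbb Q_\nu(u)$ is monic of degree $d_\nu=(\omega_\nu,\lambda)-(\nu,\mu)$.

### 2.4 Bethe algebra

The transfer matrices are $\mathbb T_V(u)=\operatorname{tr}_{V}\,z_0R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1)$. They commute with each other. Put $K_\alpha=\mathbb T_{V_\alpha}(\theta_\alpha)$, so that
$$K_1=z_1R_{1L}\cdots R_{12}.$$

By (2.6) and the Yang–Baxter equation, $R_{\alpha\beta}$ intertwines the Q-operators and transfer matrices of the orders $\dots\alpha\beta\dots$ and $\dots\beta\alpha\dots$. By (2.6) and (2.10), $K_1$ commutes with every $\mathbb Q_\nu(u)$. Moving site $\alpha$ to the front shows the same for $K_\alpha$.

When the inhomogeneities are far apart, $K_\alpha\to z_\alpha$. So for generic parameters some linear combination of the $K_\alpha$ has simple spectrum. All Q-operators and transfer matrices commute with this combination, and therefore with each other. By continuity they commute for all parameters at which they are defined.

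They generate the *Bethe algebra*. A *Bethe state* is a joint eigenvector of definite weight.

## 3 Layer operators & the qKZ equation

### 3.1 Removing one site

For a weight $\nu$ of $V_1$, define the layer operator from $\mathcal H$ to $V_2\otimes\dots\otimes V_L$ by
$$\Lambda_\nu(u)=\langle\nu|_1\,\mathbb Q_\nu(u)=\operatorname{tr}\big(\langle F|_1\,\mathcal L_2(u)\cdots\mathcal L_L(u)\big). \tag{3.1}$$
The second form follows from (2.5) and shows that $\Lambda_\nu(u)$ does not depend on $\theta_1$. By (2.12),
$$\Lambda_\nu(u)=u^{d_\nu}\big(\langle\nu|_1+O(u^{-1})\big)\quad\text{on }\mathcal H_\mu . \tag{3.2}$$

Move $\langle F|_1$ to the right with (2.7), and bring it back around the trace with (2.10). The result is the qKZ equation with step one:
$$\boxed{\ \Lambda_\nu(\theta_1)=z^{-\nu}\,\Lambda_\nu(\theta_1+1)\,K_1\ } \tag{3.3}$$

### 3.2 The basis and its determinant

Let $\Lambda^{[\alpha]}$ be the layer operators of the subchain $V_\alpha\otimes\dots\otimes V_L$. The precise form of (1.1) is
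$$\langle\mathsf x|=\prod_{\alpha<\beta}\sigma(\nu_\alpha,\nu_\beta)\ \Lambda^{[L]}_{\nu_L}(\theta_L)\cdots\Lambda^{[1]}_{\nu_1}(\theta_1). \tag{3.4}$$
This covector is polynomial in $\theta$ and is supported on weight $|\mathsf x|$. We collect the covectors as the rows of the operator $\mathsf S=\sum_{\mathsf x}\big(|\nu_1\rangle\otimes\dots\otimes|\nu_L\rangle\big)\langle\mathsf x|$.

Consider $\delta(\theta_1)=\det\sum_\nu|\nu\rangle_1\Lambda_\nu(\theta_1)$. By (3.2) it is a monic polynomial in $\theta_1$, and by (3.3)
$$\frac{\delta(\theta_1)}{\delta(\theta_1+1)}=\prod_{\beta>1}\det\nolimits_{\mathcal H}R_{1\beta}.$$
This equation has at most one monic solution. The case $L=2$ shows that there is a monic polynomial $\Delta_{\alpha\beta}$ with $\Delta_{\alpha\beta}(u)/\Delta_{\alpha\beta}(u+1)=\det_{V_\alpha\otimes V_\beta}R(u)$. For general $L$, $\delta$ is therefore a product of powers of these polynomials. Multiplying over the layers gives
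$$\boxed{\ \det\mathsf S=\pm\prod_{\alpha<\beta}\Delta_{\alpha\beta}(\theta_\alpha-\theta_\beta)^{\dim\mathcal H/(\dim V_\alpha\dim V_\beta)}\ } \tag{3.5}$$

The right-hand side does not depend on the twist. If $R$ is regular and invertible on $u+\mathbb Z$, a zero of $\Delta_{\alpha\beta}$ at $u$ would produce infinitely many zeros. Hence the $\langle\mathsf x|$ form a basis for every non-resonant chain and every regular twist.

For example, take two spins $\frac12$, with $\theta=\theta_1-\theta_2$ and $c=c_\gamma$ for the positive root. In the basis $|{\uparrow\downarrow}\rangle,|{\downarrow\uparrow}\rangle$ the two covectors of weight zero are, up to sign, $(\theta+c,\ 1+c)$ and $(-c,\ \theta-1-c)$. Their determinant is $\theta(\theta-1)$.

### 3.3 Exchange relation

Definition (3.4) treats the sites asymmetrically. We now prove that, for neighbouring sites,
$$\boxed{\ \mathsf S^{\dots\alpha\beta\dots}=\mathsf S^{\dots\beta\alpha\dots}\,R_{\alpha\beta}\ } \tag{3.6}$$
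Both sides are rational, so we may take generic parameters.

The layers of earlier sites intertwine $R_{\alpha\beta}$, and those of later sites are the same on both sides. It is therefore enough to treat $(\alpha,\beta)=(1,2)$. Write $\Lambda^{12},\Lambda^{21},\Lambda^1,\Lambda^2$ for the layers of the chains that begin with the indicated sites and continue with $3,\dots,L$. Put
$$Y=\Lambda^2_{\nu_2}(\theta_2)\,\Lambda^{12}_{\nu_1}(\theta_1),\qquad Y'=\Lambda^1_{\nu_1}(\theta_1)\,\Lambda^{21}_{\nu_2}(\theta_2)\,R_{12}.$$
In view of (2.2), we must show that $Y'=(-1)^pY$, where $p=p(\nu_1,\nu_2)$. We regard both as functions of $\theta_1$ on a fixed $\mathcal H_\mu$, and write $d=d_{\nu_1}$.

**Uniqueness.** Let $Z\neq0$ be a rational covector-valued solution of
$$Z(\theta_1)=z^{-\nu_1}Z(\theta_1+1)K_1, \tag{3.7}$$
with leading term $\theta_1^mZ_0$. At leading order $Z_0=z^{-\nu_1}Z_0z_1$, so $Z_0$ is supported on vectors whose first factor is $|\nu_1\rangle$. Restrict the next order to such vectors. The subleading coefficient of $Z$ drops out, and only the Cartan part of $C$ in (2.4) contributes. We get
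$$m+(\nu_1,\mu-\nu_1)-(\omega_1,\lambda-\omega_1)=0,$$
that is, $m=d$. Hence every rational solution is $O(\theta_1^{d})$, and is determined by its coefficient of $\theta_1^{d}$ on $|\nu_1\rangle_1$.

**Both sides solve (3.7).** For $Y$ this is (3.3). For $Y'$, let $\mathcal M'=\mathcal L_3(\theta_2)\cdots\mathcal L_L(\theta_2)$ be built with the weight $\nu_2$, and put
$$X(\theta_1)=\Lambda^{21}_{\nu_2}(\theta_2)=\operatorname{tr}\big(\langle F|_2\,\mathcal L_1(\theta_2)\,\mathcal M'\big),\qquad K'=z_1R_{1L}\cdots R_{13}.$$
Raising $\theta_1$ by one is the same as lowering the argument of $\mathcal L_1$ by one. Using (2.7), then (2.10), then (2.6), we find
$$\begin{aligned}X(\theta_1+1)\,R_{12}(\theta_1-\theta_2+1)&=\operatorname{tr}\big(\mathcal L_1(\theta_2)\langle F|_2\,\mathcal M'\big)\\&=z_1\operatorname{tr}\big(\langle F|_2\,\mathcal M'\mathcal L_1(\theta_2)\big)z_1^{-1}=K'X(\theta_1)K'^{-1}.\end{aligned}$$
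Since $K_1=K'R_{12}$, this gives
$$z^{-\nu_1}Y'(\theta_1+1)K_1=z^{-\nu_1}\Lambda^1_{\nu_1}(\theta_1+1)K'\,X(\theta_1)R_{12}=Y'(\theta_1).$$
The last step is (3.3) for the chain without site 2.

**Leading coefficients.** By (3.2), the coefficient of $\theta_1^d$ in $Y|\nu_1\rangle_1$ is $\Lambda^2_{\nu_2}(\theta_2)$. In $Y'$ we may drop $R_{12}=1+O(\theta_1^{-1})$, because $Y'=O(\theta_1^d)$. Moreover
$$\mathcal L_1(\theta_2)|\nu_1\rangle=(-\theta_1)^p\big(e^{\bar a\cdot f}|\nu_1\rangle+O(\theta_1^{-1})\big),\qquad \Lambda^1_{\nu_1}(\theta_1)=\theta_1^{d-p}\big(\langle\nu_1|_1+O(\theta_1^{-1})\big),$$
the latter on weight $\mu-\nu_2$. As $\langle\nu_1|e^{\bar a\cdot f}|\nu_1\rangle=1$, the coefficient for $Y'$ is $(-1)^p\Lambda^2_{\nu_2}(\theta_2)$. This proves (3.6).

Combining (3.3) and (3.6) gives a form of the qKZ equation without R-matrices:
$$\mathsf S^{2\dots L1}(\theta_1,\theta_2,\dots)=z_1^{-1}\,\mathsf S^{12\dots L}(\theta_1+1,\theta_2,\dots)\,z_1 . \tag{3.8}$$

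## 4 Separation of variables

### 4.1 Moving a root between sites

Let $\nu$ be a weight of $V_1$ and $\gamma\in\Phi_\nu$. From (2.9) we have $[\mathcal M,\bar a_\gamma]=\mathcal M e_\gamma$. Twisted cyclicity of the trace then gives
$$\operatorname{tr}(\bar a_\gamma\mathcal M)=c_\gamma\,\mathbb Q_\nu\,e_\gamma .$$
At $u=\theta_1$ the first Lax operator has rank one. By (2.5) and (2.1),
$$\langle\nu-\gamma|\mathcal L_1(\theta_1)=-\operatorname{sgn}(\gamma)\chi(\gamma,\nu)\,\bar a_\gamma\,\langle\nu|\mathcal L_1(\theta_1).$$
These two formulas yield
$$\langle\nu-\gamma|_1\,\mathbb Q_\nu(\theta_1)=-\operatorname{sgn}(\gamma)\chi(\gamma,\nu)\,c_\gamma\,\Lambda_\nu(\theta_1)\,e_\gamma . \tag{4.1}$$

Multiply (4.1) on the right by $\mathbb Q_{\nu-\gamma}(\theta_1)$. Since Q-operators commute, the left-hand side becomes $\Lambda_{\nu-\gamma}(\theta_1)\mathbb Q_\nu(\theta_1)$. Now apply the remaining layers. Write $\mathsf x-\gamma_\alpha$ for $\mathsf x$ with $\nu_\alpha$ replaced by $\nu_\alpha-\gamma$. For $\alpha=1$ we obtain
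$$\boxed{\ \langle\mathsf x-\gamma_\alpha|\,\mathbb Q_{\nu_\alpha}(\theta_\alpha)=\kappa\,\langle\mathsf x|\,e_\gamma\,\mathbb Q_{\nu_\alpha-\gamma}(\theta_\alpha)\quad\text{if }(\gamma,\nu_\alpha)=1\ } \tag{4.2}$$
Including the signs in (3.4), the constant is
$$\kappa=-\operatorname{sgn}(\gamma)\,c_\gamma\prod_{\beta=1}^L\chi(\gamma,\nu_\beta)=-\operatorname{sgn}(\gamma)\,c_\gamma\,\varepsilon(\gamma,\lambda-|\mathsf x|)\,(-1)^{(\gamma,\lambda)}.$$
It depends only on $\gamma$ and $|\mathsf x|$. R-matrices commute with $e_\gamma$ and intertwine Q-operators, so (3.6) extends (4.2) to every $\alpha$, with the same $\kappa$. Being polynomial in $\theta$, (4.2) holds for all inhomogeneities.

Put $\mathbb Q_{\mathsf x}=\prod_\alpha\mathbb Q_{\nu_\alpha}(\theta_\alpha)$. For generic parameters these operators are invertible (Appendix B), and (4.2) reads
$$\langle\mathsf x-\gamma_\alpha|\,\mathbb Q_{\mathsf x-\gamma_\alpha}^{-1}=\kappa\,\langle\mathsf x|\,e_\gamma\,\mathbb Q_{\mathsf x}^{-1}.$$
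The right-hand side does not depend on $\alpha$. Therefore $\langle\mathsf x|\mathbb Q_{\mathsf x}^{-1}$ is unchanged by a *root move*
$$(\nu_\alpha,\nu_\beta)\mapsto(\nu_\alpha+\gamma,\ \nu_\beta-\gamma),\qquad(\gamma,\nu_\alpha)=-1,\quad(\gamma,\nu_\beta)=1 .$$

Root moves connect any two sequences $\mathsf x\ne\mathsf x'$ of equal weight. To see this, put $\eta_\alpha=\nu'_\alpha-\nu_\alpha$ and choose $\alpha$ with $\eta_\alpha\neq0$. By (D) there is a root with $(\gamma,\nu'_\alpha)=1$ and $(\gamma,\nu_\alpha)=-1$. Since $\sum_\beta\eta_\beta=0$, some $\beta$ has $(\gamma,\eta_\beta)\le-1$, so $(\gamma,\nu_\beta)=1$ or $(\gamma,\nu'_\beta)=-1$.

In the first case apply the move to $\mathsf x$, and in the second apply the opposite move to $\mathsf x'$. Either way $\eta_\alpha\mapsto\eta_\alpha-\gamma$ and $\eta_\beta\mapsto\eta_\beta+\gamma$. Then $|\eta_\alpha|^2$ drops by two and $|\eta_\beta|^2$ does not increase, so induction on $\sum|\eta_\alpha|^2$ applies.

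We conclude that
$$\langle\mathsf x|\,\mathbb Q_{\mathsf x'}=\langle\mathsf x'|\,\mathbb Q_{\mathsf x}\qquad\text{whenever }|\mathsf x|=|\mathsf x'|. \tag{4.3}$$
By continuity this holds for all inhomogeneities and all regular twists.

### 4.2 Wave functions

Let the chain be non-resonant, and let $\Psi$ be a Bethe state of weight $\mu$ on which $\mathbb Q_{\mathsf x}$ has eigenvalue $q_{\mathsf x}$. The rightmost factor in (1.1) is $\mathbb Q_{\nu_1}(\theta_1)$, and by (3.6) any site can be put first. Hence
$$\langle\mathsf x|\Psi\rangle\ne0\quad\Longrightarrow\quad q_{\mathsf x}\ne0 . \tag{4.4}$$
Since the covectors span, some $\mathsf x'$ of weight $\mu$ has $\langle\mathsf x'|\Psi\rangle\neq0$. Then (4.3) gives $\langle\mathsf x|\Psi\rangle=q_{\mathsf x}\,\langle\mathsf x'|\Psi\rangle/q_{\mathsf x'}$ for all $\mathsf x$ of weight $\mu$. This is (1.2).

There is also an operator form, which does not require the Bethe algebra to be diagonalisable. We have just seen that the $\mathbb Q_{\mathsf x}$ with $|\mathsf x|=\mu$ have no common zero on its spectrum in $\mathcal H_\mu$. So $\sum_{\mathsf x}\mathbb Q_{\mathsf x}b_{\mathsf x}=1$ on $\mathcal H_\mu$ for some elements $b_{\mathsf x}$ of the Bethe algebra. By (4.3), the covector $\langle\Omega_\mu|=\sum_{\mathsf x}\langle\mathsf x|b_{\mathsf x}$ satisfies
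$$\boxed{\ \langle\mathsf x|=\langle\Omega_\mu|\prod_{\alpha=1}^L\mathbb Q_{\nu_\alpha}(\theta_\alpha),\qquad|\mathsf x|=\mu\ } \tag{4.5}$$
Thus, as in [3, 5], conserved charges generate the basis from a reference covector.

The factors in (1.2) obey one-site equations. Let $K_\alpha\Psi=k_\alpha\Psi$. Put site $\alpha$ first and apply (3.3) to $\Psi$. By (3.1),
$$q_\nu(\theta_\alpha)=z^{-\nu}\,k_\alpha\,q_\nu(\theta_\alpha+1)$$
for every $\nu$ that occurs at site $\alpha$ in a non-zero component of (1.2).

Left eigenstates factorise too. Transposition, combined with $a\leftrightarrow\bar a$, reverses products and fixes $\mathcal L$ and the trace. It therefore sends $\mathbb Q_\nu$ to the Q-operator of the reversed chain. Scalar products of Bethe states are thus bilinear forms in the products (1.2), and the measure is the inverse of the polynomial matrix $\mathsf S^{1\dots L}(\mathsf S^{L\dots1})^{\rm T}$.

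## 5 Fused sites

Consider now a non-resonant chain $\overline{\mathcal H}=\bigotimes_sW_s$ of compact sites. It is the quotient of the chain $\mathcal H$ of all constituents by the kernel of $\prod_s\mathcal R_s$. This operator intertwines the Q-operators, transfer matrices and global generators of two orders, so all of them descend to $\overline{\mathcal H}$.

### 5.1 The basis

By (3.6), each $\langle\mathsf x|$ has $\prod_s\mathcal R_s$ as a right factor, so it descends as well. Appendix C proves two statements:

**(T)** For fixed inhomogeneities, the rank of any set of covectors $\langle\mathsf x|$ is the same for all regular twists.

**(R)** For a non-resonant chain of compact sites, $\operatorname{rank}\mathsf S=\dim\overline{\mathcal H}$.

Let $U_s$ be the image of $\mathsf S$ for the chain consisting of site $s$ alone. By (R), $\dim U_s=\dim W_s$. Choose a set $\mathcal P_s$ of sequences whose one-site covectors form a basis of $W_s^*$. By (T), one choice works for all regular twists.

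Return to the full chain and move site $s$ to the end. This uses only invertible R-matrices, so it does not change the image of $\mathsf S$. The last layers in (3.4) now form the one-site operator of $s$. The remaining signs depend on the labels of $s$ only through their sum, and $U_s$ is graded by weight. Hence the image of $\mathsf S$ lies in $U_s$ tensored with the other constituents.

This holds for every $s$, so the image lies in $\bigotimes_sU_s$. By (R),
$$\mathsf S:\ \overline{\mathcal H}\longrightarrow\bigotimes_sU_s$$
is an isomorphism. The components labelled by $\mathcal P_s$ are coordinates on $U_s$, which proves part 1 of the Theorem.

For generic parameters every $\mathbb Q_{\mathsf x}$ is invertible on $\overline{\mathcal H}$, by Appendix B. Then (4.3) and part 1 give part 3.

### 5.2 Wave functions for Kirillov–Reshetikhin sites

At special parameters a Q-function may vanish at the inhomogeneity of some constituent, and (4.4) can fail. For KR sites we avoid this by using only the point $\vartheta_s$. Put
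$$\langle\mathsf x|'=\prod_{s,j}z^{-(k_s-j)\nu_{sj}}\,\langle\mathsf x| .$$

*These covectors are symmetric in the labels of each site.* Indeed, let $V_1=V_2$ and let the other inhomogeneities be generic. By (3.3),
$$\langle\mathsf x|\,\big|_{\theta_1=\theta_2}=z^{-\nu_1}\,\langle\mathsf x|\,\big|_{\theta_1=\theta_2+1}\ K_1\big|_{\theta_1=\theta_2}.$$
The left-hand side is symmetric in $\nu_1,\nu_2$ by (3.6), since $R(0)$ is the permutation. The operator $K_1$ is invertible. So $z^{-\nu_1}\langle\mathsf x|$ is symmetric in $\nu_1,\nu_2$ at $\theta_1=\theta_2+1$, and by polynomiality this holds for all values of the other inhomogeneities. Applying this to the subchain that starts at any two neighbouring constituents of a site proves the claim.

Take (4.2) at the last constituent of site $s$, whose inhomogeneity is $\vartheta_s$. The rescaling does not involve its label, and symmetry transfers the relation to any constituent $\alpha$ of the site:
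$$\langle\mathsf x-\gamma_\alpha|'\,\mathbb Q_{\nu_\alpha}(\vartheta_s)=\kappa\,\langle\mathsf x|'\,e_\gamma\,\mathbb Q_{\nu_\alpha-\gamma}(\vartheta_s).$$
Put $\mathbb Q'_{\mathsf x}=\prod_{s,j}\mathbb Q_{\nu_{sj}}(\vartheta_s)$. By Appendix B these operators are generically invertible on $\overline{\mathcal H}$. The root-move argument of Section 4.1 therefore gives
$$\langle\mathsf x|'\,\mathbb Q'_{\mathsf x'}=\langle\mathsf x'|'\,\mathbb Q'_{\mathsf x},\qquad|\mathsf x|=|\mathsf x'| .$$

The analogue of (4.4) holds for all non-resonant parameters. Reverse every site with $\prod_s\mathcal R_s$, and then move a chosen site $s$ to the front. Its last constituent is now first. Hence $\langle\mathsf x|$ is a covector on $\overline{\mathcal H}$ times $\mathbb Q_{\nu_{sk_s}}(\vartheta_s)$. By symmetry any $\nu_{sj}$ can take the place of $\nu_{sk_s}$. So $\langle\mathsf x|\Psi\rangle\ne0$ implies $q_{\nu_{sj}}(\vartheta_s)\neq0$ for all $s,j$.

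The argument of Section 4.2 now applies to the primed objects. It gives (1.3), together with the operator form $\langle\mathsf x|'=\langle\Omega_\mu|\mathbb Q'_{\mathsf x}$. This completes the proof of the Theorem.

**Example.** For symmetric traceless tensors of $\mathfrak{so}(2r)$ of rank $k$, the labels of a site form a multiset of $k$ weights $\pm\epsilon_i$. One may take $\mathcal P_s$ to be the multisets that do not contain both $\epsilon_r$ and $-\epsilon_r$. Indeed, for $k=2$ the $r$ covectors labelled by $\{\epsilon_i,-\epsilon_i\}$ have rank $r-1$. The construction is Weyl-covariant up to signs, so by (T) any $r-1$ of them are independent. Applying the resulting relation to the last two constituents eliminates the pair $\{\epsilon_r,-\epsilon_r\}$ for every $k$. The number of remaining multisets is $\dim V_{k\epsilon_1}$.

## 6 Outlook

The measure of Section 4.2 is given as the inverse of an explicit matrix. A closed formula, in the spirit of the determinants of [6], would open the way to correlation functions of orthogonal and exceptional chains.

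For KR sites we expect that the standard monomials on the corresponding flag variety can always serve as $\mathcal P_s$. We have proved this only in the example above. Formula (1.3) also invites continuation in $k$, which for $\mathfrak{so}(2r)$ would lead to scalar representations of the conformal algebra.

Our proof does not cover $\mathfrak e_8$, non-simply-laced algebras, or sites that are reducible under $\mathfrak g$. The first step would be to replace (2.5), which uses the fact that every weight of a constituent labels a Lax operator with a constant top row.

## A Identities for the Lax operator

### A.1 The RLL relation

Let $r'=\sum_{\gamma\in\Phi_\nu}f_\gamma\otimes e_\gamma$. By (2.8) and $\mathfrak g$-invariance of $R$, (2.6) is equivalent to
$$R\,D_1e^{r}D_2=D_2e^{r'}D_1\,R . \tag{A.1}$$

Take $y=\nu$ in (2.3), so that $[y_1,C]=r-r'$. The R-matrix also commutes with the total depth and with the global operator $N=N_1+N_2+r+r'$. Since $t=p\theta-\frac12(N-p)$ on each factor, these facts combine to
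$$R\,(t_1+t_2-r)=(t_1+t_2-r')\,R . \tag{A.2}$$

We claim that $D_1e^rD_2$ commutes with $t_1+t_2-r$. For $\gamma\in\Phi_\nu$, the definition of $D$ gives
$$e_\gamma D=D\,(ue_\gamma+[t,e_\gamma]),\qquad Df_\gamma=(uf_\gamma-[t,f_\gamma])\,D .$$
With $r_i=[t_i,r]$, the claim therefore becomes
$$[t_1+t_2,e^r]=r_1e^r+e^rr_2 . \tag{A.3}$$

Put $Z_i=[r,r_i]=-\frac12[r,[N_i,r]]$. Expanding the double commutators in root vectors and using invariance of the bilinear form, one finds the same expression for both:
$$Z_1=Z_2=-\tfrac12\sum_{\gamma,\delta,\eta,\xi\in\Phi_\nu}\big([f_\eta,e_\gamma],[f_\xi,e_\delta]\big)\ e_\eta e_\xi\otimes f_\gamma f_\delta .$$
It commutes with $r$. Hence $[t_1,e^r]=(r_1+\frac12Z_1)e^r$ and $[t_2,e^r]=e^r(r_2-\frac12Z_2)$, whose sum is (A.3).

Fix the total depth and take $\theta_1-\theta_2$ generic. The operator $t_1+t_2-r$ is block-triangular in the pair of depths $(p,p')$, with distinct scalar diagonal blocks $t_{1,(p)}+t_{2,(p')}$. The operator $D_1e^rD_2$ commutes with it and is triangular in the same sense. So it acts on the eigenspace labelled by $(p,p')$ as the scalar $D_{1,(p)}D_{2,(p')}$.

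The same holds with the two sites exchanged. By (A.2), $R$ maps each eigenspace to the eigenspace with the same label. This proves (A.1).

### A.2 The shift relation

Since $\langle F|_1$ does not depend on $\theta_1$, we may set $\theta_1=u$. Stripping off the oscillators as in (2.8) reduces (2.7) to
$$\langle\nu|_1\,e^rD_2(u)=D_2(u+1)\,\langle\nu|_1R . \tag{A.4}$$

Let $A=\langle\nu|_1R\,|\nu\rangle_1$, a diagonal operator on $V_2$. Apply $\langle\nu|_1$ to (A.1), where now $D_1=|\nu\rangle\langle\nu|$:
$$A\,\langle\nu|_1\,e^rD_2(u)=D_2(u)\,\langle\nu|_1R . \tag{A.5}$$
It remains to show that $A=D_2(u)/D_2(u+1)$.

If $\nu'$ has depth zero, then $|\nu\rangle\otimes|\nu'\rangle$ is an extremal vector of the highest component, so $A_{\nu'}=1$. Invariance of $R$ gives $\langle\nu|_1R\,(f_\gamma|\nu\rangle)_1=f_\gamma A-Af_\gamma$. Evaluating (A.5) on $(f_\gamma|\nu\rangle)_1$ thus yields
$$Af_\gamma D_2=D_2(f_\gamma A-Af_\gamma).$$
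For $\nu'$ of depth $p$ and $f_\gamma|\nu'\rangle\ne0$, this says
$$A_{\nu'-\gamma}=\frac{w}{w+1}\,A_{\nu'},\qquad w=u-t_{2,(p+1)}+t_{2,(p)} .$$
By (D) every weight is reached in this way, and (A.4) follows.

## B Invertibility of Q-operators

Fix a chain of compact sites, one of its sites $s$, a minuscule weight $\nu$ and a number $v$. We show that $\det_{\overline{\mathcal H}}\mathbb Q_\nu(\vartheta_s+v)$ is not identically zero as a function of the twist and the site inhomogeneities.

Let $W$ be another site, with inhomogeneity $\vartheta$ and depth operator $P$. Its monodromy has the form (2.9) and descends to $W$ by (2.6). By (2.12), this monodromy times $(-\vartheta)^{-P}$ tends to $e^{\bar a\cdot f}$ as $\vartheta\to\infty$. Hence $\mathbb Q_\nu\,(-\vartheta)^{-P}$ tends to an operator that is block-triangular in $P$. Its diagonal blocks are given by the Q-operator of the chain without $W$. Repeating this reduces the claim to a single site.

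For a single site take $z=\exp(\tau\nu)$. Then all $c_\gamma$ with $\gamma\in\Phi_\nu$ have a common value $c$, and (2.11) is defined there. At depth $P$ it is a polynomial in $c$ with top coefficient
$$\sum_{|n|=P}\frac{f^ne^n}{n!}.$$
For the invariant Hermitian form we have $f_\gamma=e_\gamma^\dagger$. By repeated use of (D), no non-zero vector of depth $P$ is killed by all $e^n$ with $|n|=P$. The top coefficient is therefore positive definite, and the determinant is non-zero for large $c$.

## C Rank of the covectors

### C.1 Independence of the twist

We derive a differential equation in the twist, of the kind known to be compatible with qKZ [26]. For minuscule $\nu$, let $\partial$ be the derivation with $\partial z^\mu=(\nu,\mu)z^\mu$. Let $H$ act on each $\mathcal H_\mu$ as the coefficient of $u^{d_\nu-1}$ in $\mathbb Q_\nu(u)$. By (2.12), $H+\sum_\alpha\theta_\alpha p_\alpha$ does not depend on $\theta$. Define
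$$M=(\partial\mathsf S+\mathsf SH)\,\mathsf S^{-1}.$$
By (3.6), $M$ does not depend on the order of the sites.

By (2.10),
$$z_1H^{2\dots L1}(\theta_1)=H^{12\dots L}(\theta_1)\,z_1=\big(H^{12\dots L}(\theta_1+1)+p_1\big)z_1 .$$
Also $\partial z_1=\big((\omega_\nu,\omega_1)-p_1\big)z_1$. Differentiating (3.8), with any site $\alpha$ in the role of the first, we obtain
$$M(\theta_\alpha)=p_\alpha+z_\alpha^{-1}M(\theta_\alpha+1)\,z_\alpha .$$

An off-diagonal entry of $M$ is thus a rational function of $\theta$ that is multiplied by a non-trivial character of $z$ under some unit shift. It must vanish. The diagonal entries equal $-\sum_\alpha\theta_\alpha\,p(\nu,\nu_\alpha)$ plus a function of $z$ alone. By (3.5), that function is regular at all regular twists. Hence, for all inhomogeneities,
$$\partial\langle\mathsf x|=M_{\mathsf{xx}}\langle\mathsf x|-\langle\mathsf x|H .$$

Minuscule weights span the Cartan subalgebra. So along any path of regular twists, the matrix formed by a given set of covectors changes only by left and right multiplication by invertible matrices. The set of regular twists is connected, which proves (T).

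### C.2 The value of the rank

Since $\mathsf S$ descends to $\overline{\mathcal H}$, its rank is at most $\dim\overline{\mathcal H}$.

*The rank is the same at all non-resonant values of the $\vartheta_s$.* Move a site to the end, bring its constituents to the front one by one with (3.8), and return it to its place. This raises $\vartheta_s$ by one and uses only invertible operators. So the rank is constant on the set of integer shifts of the $\vartheta_s$. That set is Zariski dense, so the rank equals its generic value.

By this and (T), it suffices to prove the lower bound for one choice of parameters.

We can raise a single $\theta_\alpha$ by one by moving $\alpha$ to the end with (3.6) and applying (3.8). In each site, do this $m_1$ times for the first constituent, then $m_2$ times for the second, and so on, where $m_1\gg m_2\gg\cdots$. Every R-matrix that occurs is regular:

- between different sites, by non-resonance;
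- with a constituent of the same site not yet shifted, because its argument is non-negative;
- with a constituent of the same site already shifted, because its argument is large and negative.

At the final point $\mathsf S$ is invertible, by (3.5). The rank of the original $\mathsf S$ therefore equals that of the product $\Pi$ of the R-matrices and twists $z_\alpha$ that have accumulated on its right.

Now let $z\to1$ and take the $\vartheta_s$ far apart. Then $\Pi$ tends to a product of R-matrices that act within single sites. Each of them commutes with the action of $\mathfrak g$ on its site and fixes the highest vector. So the limit is the identity on the tensor product of the highest $\mathfrak g$-components of the sites. For compact sites this space has dimension $\dim\overline{\mathcal H}$. Hence $\operatorname{rank}\Pi\ge\dim\overline{\mathcal H}$ near the limit, which proves (R).

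## References

[1] E. K. Sklyanin, *Separation of variables: new trends*, Prog. Theor. Phys. Suppl. **118** (1995) 35.

[2] N. Gromov, F. Levkovich-Maslyuk and G. Sizov, *New construction of eigenstates and separation of variables for SU(N) quantum spin chains*, arXiv:1610.08032.

[3] J. M. Maillet and G. Niccoli, *On quantum separation of variables*, arXiv:1807.11572.

[4] P. Ryan and D. Volin, *Separated variables and wave functions for rational gl(N) spin chains in the companion twist frame*, arXiv:1810.10996.

[5] P. Ryan and D. Volin, *Separation of variables for rational gl(n) spin chains in any compact representation, via fusion, embedding morphism and Bäcklund flow*, arXiv:2002.12341.

[6] N. Gromov, F. Levkovich-Maslyuk and P. Ryan, *Determinant form of correlators in high rank integrable spin chains via separation of variables*, arXiv:2011.08229.

[7] J. M. Maillet, G. Niccoli and L. Vignoli, *Separation of variables bases for integrable $gl_{\mathcal M|\mathcal N}$ and Hubbard models*, arXiv:1907.08124.

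[8] F. Levkovich-Maslyuk, *Separation of variables for higher rank integrable models: review of recent progress*, J. Phys. A **58** (2025) 243001.

[9] R. Frassek, *Oscillator realisations associated to the D-type Yangian: towards the operatorial Q-system of orthogonal spin chains*, arXiv:2001.06825.

[10] G. Ferrando, R. Frassek and V. Kazakov, *QQ-system and Weyl-type transfer matrices in integrable SO(2r) spin chains*, arXiv:2008.04336.

[11] S. Ekhammar, H. Shu and D. Volin, *Extended systems of Baxter Q-functions and fused flags I: simply-laced case*, arXiv:2008.10597; S. Ekhammar and D. Volin, *Bethe algebra using pure spinors*, arXiv:2104.04539.

[12] K. Costello, D. Gaiotto and J. Yagi, *Q-operators are 't Hooft lines*, arXiv:2103.01835.

[13] I. B. Frenkel and N. Yu. Reshetikhin, *Quantum affine algebras and holonomic difference equations*, Commun. Math. Phys. **146** (1992) 1.

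[14] V. V. Bazhanov, R. Frassek, T. Łukowski, C. Meneghelli and M. Staudacher, *Baxter Q-operators and representations of Yangians*, arXiv:1010.3699.

[15] S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, *Noncompact Heisenberg spin magnets from high-energy QCD: 1. Baxter Q operator and separation of variables*, hep-th/0107193.

[16] M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models*, AMS, 1995.

[17] A. Chervov and D. Talalaev, *Quantum spectral curves, quantum integrable systems and the geometric Langlands correspondence*, hep-th/0604128.

[18] E. Mukhin, V. Tarasov and A. Varchenko, *Generating operator of XXX or Gaudin transfer matrices has quasi-exponential kernel*, math/0703893.

[19] P. Goddard, A. Kent and D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Commun. Math. Phys. **103** (1986) 105.

[20] P. Belkale, *Invariant theory of GL(n) and intersection theory of Grassmannians*, Int. Math. Res. Not. (2004) 3709.

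[21] I. B. Frenkel and V. G. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. **62** (1980) 23.

[22] V. G. Drinfeld, *Hopf algebras and the quantum Yang–Baxter equation*, Sov. Math. Dokl. **32** (1985) 254.

[23] S. Gautam, V. Toledano Laredo and C. Wendlandt, *The meromorphic R-matrix of the Yangian*, arXiv:1907.03525; S. Gautam and C. Wendlandt, *Poles of finite-dimensional representations of Yangians*, arXiv:2009.06427.

[24] N. Guay and Y. Tan, *Local Weyl modules and cyclicity of tensor products for Yangians*, J. Algebra **432** (2015) 228; for all types, the cyclicity criterion in the second paper of [23].

[25] P. P. Pushkar, A. Smirnov and A. M. Zeitlin, *Baxter Q-operator from quantum K-theory*, arXiv:1612.08723.

[26] V. Tarasov and A. Varchenko, *Duality for Knizhnik–Zamolodchikov and dynamical equations*, Acta Appl. Math. **73** (2002) 141; V. Toledano Laredo, *The trigonometric Casimir connection of a simple Lie algebra*, J. Algebra **329** (2011) 286.
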